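# Beyond the square-root sparsity barrier for ℓ₁-penalized quasi-likelihood and robust estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed bounded design, the oracle inequality of van de Geer and Müller requires sparsity $s\lesssim\sqrt{n/\log p}$. We prove the oracle rate $s\log p/n$ for the same estimator, under the same fourth-moment condition, up to $s\asymp n/(\log^2p\,(\log\log p)^3)$. The rate holds for a Huberized prediction error and, for canonical links and robust losses, for the excess risk. It holds for every bounded design with a restricted eigenvalue bounded below, and for all but a proportion $e^{-c\sqrt s}$ of the sign patterns of the true vector. In the classical range there are no exceptional patterns. Beyond it they are unavoidable: for an orthogonal $\pm1$ design and $s\asymp\sqrt n$, the logistic Lasso can be inconsistent for every tuning parameter.

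## 1. Setting and previous results

Let $Y_1,\dots,Y_n$ be independent. Let $X$ be a deterministic $n\times p$ matrix with rows $x_i^T$, where $p\ge2$. Let $\rho(y,\cdot):\mathbb R\to\mathbb R$ be convex. We study
$$\hat\beta\in\arg\min_{\beta\in\mathbb R^p}\ \frac1n\sum_i\rho(Y_i,x_i^T\beta)+\lambda\|\beta\|_1 .$$
The target $\beta^0$ is supported in a set $S$ of size $s\geq1$. Put
$$\hat\delta=\hat\beta-\beta^0,\qquad \|u\|_n^2=\frac1n\sum_iu_i^2,\qquad \ell_i(u)=\rho(Y_i,x_i^T\beta^0+u)-\rho(Y_i,x_i^T\beta^0).$$

Let $\mathcal C=\{\delta:\|\delta_{S^c}\|_1\le3\|\delta_S\|_1\}$. The *effective sparsity* $\Gamma$ and the *restricted eigenvalue* $\kappa$ are the best constants in
$$\|\delta_S\|_1\le\sqrt\Gamma\,\|X\delta\|_n,\qquad \kappa\|\delta_S\|_2\le\|X\delta\|_n\qquad(\delta\in\mathcal C).$$
These are $\Gamma_{\rm effective}(S)$ and $\phi_{\rm RE}(3,S)$ of [1]. For positive constants $K,v,w$ we assume:

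* **(H1)** $|x_{ij}|\le1$, $\|X\beta^0\|_n\le K$ and $\Gamma<\infty$.
* **(H2)** $u^2\le\mathbb E\ell_i(u)<\infty$ for $|u|\le1$.
* **(H3)** $\ell_i-\mathbb E\ell_i$ is $A_i$-Lipschitz on $[-1,1]$, where $A_i$ is a function of $Y_i$, $\mathbb EA_i^2\le v^2$ and $\frac1n\sum_i\mathbb EA_i^4\le w^4$.

Under (H1), $\kappa\le1$ and $s\le\Gamma\le s/\kappa^2$.

After rescaling, (H1)–(H3) follow from the hypotheses of [1]. In the notation there, quasi-likelihood loss has $\partial_z\rho(y,z)=(G(z)-y)h(z)$ and $G'=h\cdot V\circ G$. Conditions A1–A4 therefore give $\mathbb E\ell_i(u)\ge u^2/C_{h,V}$ for $|u|\le K_X$. On that interval $\ell_i-\mathbb E\ell_i$ has Lipschitz constant $C_h|\varepsilon_i|$, whose moments are bounded by Condition A$_\varepsilon$. For robust loss the two constants are $C_l$ and $2$. Now replace $x_i$ by $x_i/K_X$ and $\rho(y,z)$ by $\rho(y,K_Xz)$, and multiply the loss and $\lambda$ by $C_{h,V}/K_X^2$ (respectively $C_l/K_X^2$). This leaves $\hat\beta$ unchanged.

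Throughout, write
$$r^2=12\lambda^2\Gamma,\qquad R=16\lambda\Gamma,\qquad \bar R=\max(1,R).$$

**The result of van de Geer and Müller** ([1], Theorems 5.2 and 6.1). If $\lambda\gtrsim v\sqrt{(t+\log p)/n}$ and $R\le1$, then with probability $1-3e^{-t}-O(1/n)$,
$$\|X\hat\delta\|_n^2\le r^2,\qquad\|\hat\delta\|_1\le R/2 .$$

The condition $R\le1$ forces $s\lesssim\sqrt{n/\log p}$. It persists in later fixed-design theory, for example in Fan, Xue and Zou [2, Theorem 5] for logistic loss and in Sun, Zhou and Fan [3] for Huber loss. For losses that are only locally strongly convex, the fast rates I know of for larger $s$ require one of the following:

* A random design with additional distributional properties, such as sub-Gaussian rows (Negahban et al. [4]; Alquier, Cottet and Lecué [5]; also [3]).
* An additional nonlinearity condition on the design (Belloni and Chernozhukov [6]; Huang and Zhang [7]).
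* A different estimator, constrained to a known bounded set (Städler, Bühlmann and van de Geer [8]; see also [1, §9] and [5]).

Without these, the best bound I know of for large $R$ is the slow rate $\lambda\|\beta^0\|_1=O(r)$.

## 2. New results

Let $\psi(u)=\min(u^2,|u|)$. For a vector $u$, let $\Psi(u)$ be the average of the $\psi(u_i)$. We say that $\beta^0$ *has pattern* $\sigma\in\{\pm1\}^S$ if $\sigma_j\beta^0_j\ge0$ for all $j\in S$.

**Theorem 1.** There are an absolute constant $C_0$, and constants $c,C>0$ depending only on $K,v,w$, with the following property. Let $t>0$ and $\lambda\ge C_0v\sqrt{(t+\log p)/n}$. Suppose that either

* **(a)** $R\le1$, or
* **(b)** $R>1$, $r\le1/4$ and $r^2\log^3(1/r)\log p\le c\kappa^2$.

Then there is a set $\mathcal B\subset\{\pm1\}^S$, depending only on $X,S,\lambda,K$, which is empty in case (a) and satisfies in case (b)
$$2^{-s}|\mathcal B|\le\exp\{-c\kappa^2(r^{-2}+\Gamma r^2)\}\le\exp\{-c\kappa^2\sqrt s\},\tag{1}$$
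such that the following holds. Assume (H1)–(H3), and let $\beta^0$ have a pattern outside $\mathcal B$. Then with probability at least
$$1-Ce^{-t}-C\min(\bar R^4/n,\ n^{-1/3}),\tag{2}$$
a minimizer exists and every minimizer satisfies
$$\Psi(X\hat\delta)+\lambda\|\hat\delta_{S^c}\|_1\le r^2,\tag{3}$$
$$\|X\hat\delta\|_n^2\le r^2\bar R^2,\qquad\|\hat\delta\|_1\le R\bar R.\tag{4}$$
If $A_i\le v$ almost surely, the last term of (2) can be omitted. If the Lipschitz bound in (H3) holds on all of $\mathbb R$, then $\Psi(X\hat\delta)$ in (3) can be replaced by the excess risk $\frac1n\sum_i(\mathbb E\ell_i)(x_i^T\hat\delta)$.

Case (a) recovers the result of [1], up to constants. **Case (b) is new.** For $\kappa\asymp1$ and $\lambda\asymp\sqrt{\log p/n}$, it replaces the slow rate $\sqrt{s\log p/n}$ by the oracle rate $s\log p/n$ throughout
$$s\lesssim\frac n{\log^2p\,(\log\log p)^3}.$$

The excess-risk statement covers canonical links, such as logistic and quasi-Poisson regression, and robust losses, such as quantile and Huber loss. If the inverse link $G$ is bounded and Lipschitz, (3) also gives $\|G(X\hat\beta)-G(X\beta^0)\|_n^2=O(r^2)$.

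The magnitudes of the coefficients are arbitrary subject to the hypotheses, and may depend on the signs. Candès and Plan [9] used generic signs for least squares, with an incoherent design and a random support. Here the support is fixed and there is no incoherence assumption.

The next theorem shows that the set $\mathcal B$ cannot be dropped. It also shows that the sparsity condition of [1] is sharp for a statement about *all* $\beta^0$. Theorems 2 and 3 concern the logistic loss $\rho(y,z)=\log(1+e^z)-yz$. When $\|X\beta^0\|_\infty\le1$, an absolute multiple of this loss satisfies (H2) and (H3) in the logistic model.

**Theorem 2.** Let $X$ be the $n\times n$ Walsh–Hadamard matrix, so that $\kappa=1$ and $\Gamma=s$. Let $s$ be a power of $4$ with $256\le s\le n$. There is an $s$-sparse $\beta^0$ with $\|X\beta^0\|_\infty\le1$ such that, for every $Y\in\{0,1\}^n$ and every $\lambda\ge5/s$,
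$$\|X\hat\delta\|_n^2\ge1/90 .$$
If $s\ge25\sqrt n$, this holds for every $\lambda>0$.

For comparison, when $s\asymp\sqrt n$ and $\lambda\asymp\sqrt{\log n/n}$, Theorem 1 bounds this error by $O(\log^2n/\sqrt n)$ outside $\mathcal B$.

**Theorem 3.** Consider the logistic model along a sequence with $s\to\infty$ a power of $2$, $n$ a multiple of $6s$, and
$$\lambda\ge\sqrt{\log s/n},\qquad\lambda s\to\infty,\qquad\lambda^2s\log s\to0 .$$
In each part below, the design has $|x_{ij}|\le1$, $|S|\in\{s,2s\}$ and $\kappa$ bounded below by a positive absolute constant. For each pattern counted, there is a $\beta^0$ with exactly those signs and $\|X\beta^0\|_\infty\le1$ for which the conclusion holds with probability tending to one.

**(i)** For every fixed $D_0$ there is a design for which $\Psi(X\hat\delta)\ge D_0\lambda^2s$, for a proportion of patterns at least
$$\exp\{-C(D_0)\,[(\lambda^2s)^{-1}+\lambda^2s^2\log s]\}.$$

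**(ii)** If also $\lambda^4s^3\log s\to0$, there is a design for which
$$\|X\hat\delta\|_n^2\ge\lambda^4s^3/192,\qquad\|\hat\delta\|_1\ge\lambda^2s^2/8,$$
for a proportion $1-o(1)$ of the patterns.

Thus the exponent in (1) is optimal, up to a factor $\log s$ in its second term. The powers of $\bar R$ in (4) are also optimal. In particular, $\Psi$ in (3) cannot be replaced by $\|\cdot\|_n^2$.

Case (b) of Theorem 1 uses the restricted eigenvalue in its hypothesis, whereas [1] needs only $\Gamma$. I do not claim that the logarithmic factors in (b) are optimal.

## 3. Proof of Theorem 1

When $R>1$, the vector $X\delta$ can have a few large coordinates, on which the loss grows only linearly. The penalty can push the estimator far in such a direction. We show that for every design these directions have small entropy, so a typical sign vector is poorly aligned with all of them.

In this section $C$ depends only on $K,v,w$. The constant $c$ in (b) is chosen last, and it makes $r$ as small as we wish. We use three standard results.

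* **(T1)** [10, Theorem 6.7]. Let $W$ be a function of independent signs, and let $\sigma^{(j)}$ be $\sigma$ with its $j$th sign flipped. If $\sum_j(W(\sigma)-W(\sigma^{(j)}))_+^2\le V$ for all $\sigma$, then $\mathbb P(W>\mathbb EW+x)\le e^{-x^2/(2V)}$.
* **(T2)** Talagrand's inequality, in the form of [11]. Let $Z=\sup_f\sum_i\xi_i(f)$, where the $\xi_i$ are independent centered processes with $|\xi_i(f)|\le U$ and $\sum_i\mathbb E\xi_i(f)^2\le V$. Then $Z\le2\mathbb EZ+\sqrt{2Vy}+4Uy$ with probability at least $1-e^{-y}$.
* **(T3)** Symmetrization [12, §2.3]. For independent centered processes, let $Z=\sup_f|\sum_i\xi_i(f)|$, and let $Z^*$ be the same supremum with independent random signs inserted. Then $\mathbb EZ\le2\mathbb EZ^*$. If each sum has variance at most $x^2/8$, then $\mathbb P(Z>x)\le4\mathbb P(Z^*>x/4)$.

All our processes are continuous, so suprema can be taken over countable sets.

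### 3.1 The localization set

The function $\sqrt\psi$ is even, and is increasing and concave on $[0,\infty)$. Hence $\sqrt\Psi$ is subadditive. Let $[u]_h$ denote $u$ clipped coordinatewise to $[-h,h]$. Then
$$\|[u]_h\|_n^2\le h\,\Psi(u)\qquad(h\ge1).\tag{5}$$
Put
$$b=r^2/\lambda=\tfrac34R=\sqrt{12\Gamma}\,r,\qquad R_0=5K\sqrt\Gamma,$$
$$T=\{\delta:\ \Psi(X\delta)+\lambda\|\delta_{S^c}\|_1\le r^2,\ \|\delta\|_1\le R_0\}.$$
On $T$ we have $\|\delta_{S^c}\|_1\le b$. Since $\beta^0\in\mathcal C$, we also have $\|\beta^0\|_1\le R_0/5$ and $\kappa\|\beta^0\|_2\le K$.

**Lemma 1.** Every $\delta\in T$ satisfies $\|\delta\|_1\le R\bar R$ and $\|X\delta\|_n\le r\bar R$.

*Proof.* Let $x=\|\delta\|_1$. Since $\|X\delta\|_\infty\le x$, (5) gives $\|X\delta\|_n^2\le r^2\max(1,x)$. If $\delta\notin\mathcal C$, then $x\le4b/3=R$. If $\delta\in\mathcal C$, then $x\le4\sqrt\Gamma\|X\delta\|_n\le R\max(1,x)^{1/2}$. In both cases $x\le\max(R,R^2)$, and both claims follow. ∎

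### 3.2 The entropy bound

Assume (b). Put $\Lambda=\log(1/r)>1$. Let $J$ be the least integer with $4^J\ge2R^2$. Then $J\ge1$ and $2^J\le4b$.

**Lemma 2.** There are successively finer partitions $\mathcal P_J=\{T\},\mathcal P_{J-1},\dots,\mathcal P_0$ of $T$ with the following properties. The difference $\Delta$ of two points in one cell of $\mathcal P_k$ satisfies
$$\|X\Delta-[X\Delta]_{4^k}\|_n\le r^42^{-k},\tag{6}$$
$$\|X\Delta\|_n\le\tfrac94r2^k,\qquad\|\Delta_S\|_1\le\tfrac23b2^k,\qquad\|\Delta\|_1\le3b2^k.\tag{7}$$
The entropies $L_k=\log|\mathcal P_k|$ satisfy
$$\sum_k2^k\sqrt{L_k}\le Cb\Lambda^{3/2}\sqrt{\log p},\qquad\sum_k4^kL_k\le Cb^2\Lambda^2\log p.\tag{8}$$

*Proof.* We first check that (6) implies (7). Subadditivity gives $\Psi(X\Delta)\le4r^2$, so (5) and (6) give the first bound. Also $\|\Delta_{S^c}\|_1\le2b$. If $\Delta\notin\mathcal C$, then $\|\Delta_S\|_1\le2b/3$. If $\Delta\in\mathcal C$, then
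$$\|\Delta_S\|_1\le\tfrac94\sqrt\Gamma\,r2^k=\frac{9}{4\sqrt{12}}\,b2^k\le\tfrac23b2^k .$$
The third bound follows.

By Lemma 1, (6) holds for $k=J$. Suppose $\mathcal P_{k+1}$ has been constructed, and let $P$ be one of its cells. By (7) and the definition of $T$, the cell lies in an $\ell_1$-ball, with center $z$ say, of radius
$$D=\min(6b2^k,R_0)\le Cb2^ka_k,\qquad\text{where }a_k=\min(1,2^{-k}/r).$$
Put $h=4^k$ and $\epsilon=r^42^{-k}$. If $2D\le h$, then $P$ already satisfies (6), and we do not split it.

Otherwise we use Maurey's empirical method [13], with $N=\lceil16D^2h^{-2}\log(h/\epsilon)\rceil$. For $\delta\in P$, write $\delta-z$ as the mean of a random vector with values in $\{0,\pm De_1,\dots,\pm De_p\}$. Let $\tilde\delta$ be $z$ plus the average of $N$ independent copies. By Hoeffding's inequality, each coordinate $Z_i$ of $X(\delta-\tilde\delta)$ satisfies $\mathbb P(|Z_i|>x)\le2e^{-x^2/(2\eta^2)}$, where $\eta^2=D^2/N$. Integrating,
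$$\mathbb E(|Z_i|-h/2)_+^2\le4\eta^2e^{-h^2/(8\eta^2)}\le\epsilon^2/4 .$$
So for some realization of $\tilde\delta$, the vector $X(\delta-\tilde\delta)$ is within $\|\cdot\|_n$-distance $\epsilon/2$ of the cube $[-h/2,h/2]^n$. Assign one such realization to each $\delta\in P$, and split $P$ accordingly. The new cells satisfy (6), and there are at most $(2p+1)^N$ of them.

Since $\log(h/\epsilon)\le4(k+\Lambda)$, we obtain
$$L_k-L_{k+1}\le Cb^24^{-k}a_k^2(k+\Lambda)\log p .$$
As $L_J=0$ and $a_k$ is nonincreasing, summing gives the same bound for $L_k$, with a larger $C$. Finally, $a_k=1$ for $O(\Lambda)$ values of $k$ and then decays geometrically. This gives (8). ∎

### 3.3 The exceptional patterns

**Lemma 3.** There is a set $\mathcal B$, empty in case (a) and satisfying (1) in case (b), such that if $\beta^0$ has a pattern outside $\mathcal B$, then
$$\|\beta^0\|_1-\|\beta^0+\delta_S\|_1\le\tfrac34b\qquad\text{for all }\delta\in T.\tag{9}$$

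*Proof.* The left side is at most $\|\delta_S\|_1$, which is at most $b/3$ if $\delta\notin\mathcal C$. In case (a), for $\delta\in\mathcal C$, Lemma 1 gives $\|\delta_S\|_1\le\sqrt\Gamma r\le b/3$. This settles case (a).

In case (b), define
$$W(\sigma)=\max\Big\{\sum_{j\in S}(m_j-|m_j+\sigma_j\delta_j|):\ \delta\in T\cap\mathcal C,\ m\in[0,\infty)^S,\ \|m\|_2\le K/\kappa\Big\},$$
and let $\mathcal B=\{W>3b/4\}$. Taking $m_j=|\beta_j^0|$ proves (9) outside $\mathcal B$. It remains to bound $\mathbb P(\sigma\in\mathcal B)$ for uniform $\sigma$.

*The mean.* Each summand is at most $-\sigma_j\delta_j$. Hence $\mathbb EW\le\mathbb E\sup_{\delta\in T}\langle\sigma,\delta_S\rangle$.

Choose a maximal set $T'\subset T$ containing $0$ whose distinct points satisfy $\|\delta_S-\delta'_S\|_1>2b/3$. By maximality,
$$\sup_T\langle\sigma,\delta_S\rangle\le\tfrac23b+\max_{T'}\langle\sigma,\delta_S\rangle .$$
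The separation has two consequences. Every difference of points of $T'$ lies in $\mathcal C$, so the restricted eigenvalue applies to it. Also, by (7), each cell of $\mathcal P_0$ contains at most one point of $T'$.

In each cell that meets $T'$, choose a representative from $T'$, taking $0$ at level $J$. Each point of $T'$ is then the sum of the differences between its representatives at consecutive levels. Between levels $k$ and $k+1$ there are at most $e^{L_k}$ such differences. By (7), each has $\|\Delta_S\|_2\le\frac94r2^{k+1}/\kappa$. The sub-Gaussian maximal inequality, (8) and hypothesis (b) give
$$\mathbb EW\le\tfrac23b+\frac{Cr}\kappa\sum_k2^k\sqrt{L_k}\le\tfrac23b+Cb\,\frac{r\Lambda^{3/2}\sqrt{\log p}}\kappa\le\tfrac{17}{24}b .$$

*The tail.* Flipping $\sigma_j$ changes the $j$th summand by $2\min(m_j,|\delta_j|)$. By Lemma 1, $\|\delta_S\|_2\le rR/\kappa$ on $T\cap\mathcal C$. Evaluating at a maximizer for $W(\sigma)$ shows that (T1) applies with $V=4\min(K,rR)^2/\kappa^2$. Take $x=b/24$. Since
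$$\frac{b^2}{\min(K,rR)^2}=\max\Big(\frac{12\Gamma r^2}{K^2},\ \frac9{16r^2}\Big),$$
we get the first inequality in (1). The second follows from $r^{-2}+\Gamma r^2\ge2\sqrt\Gamma$. ∎

### 3.4 The noise

The first lemma is a standard bound of the kind used in [1].

**Lemma 4.** Let $g_i$ be centered random functions on $\mathbb R$, with $g_i(0)=0$ and Lipschitz constants $B_i$, the pairs $(g_i,B_i)$ being independent. Put $\bar B^2=\frac1n\sum_iB_i^2$, and suppose $\mathbb E\bar B^2\le a^2$. For an absolute constant $C_1\geq 1$, the variable $Z=\sup_{\|\delta\|_1\le D}|\frac1n\sum_ig_i(x_i^T\delta)|$ satisfies
$$\mathbb EZ\le C_1aD\sqrt{\frac{\log p}n},\qquad\mathbb P\Big(Z>C_1aD\sqrt{\frac{t+\log p}n}\Big)\le4e^{-t}+4\mathbb P(\bar B^2>2a^2).$$

*Proof.* Condition on the pairs $(g_i,B_i)$, and let $\varepsilon_i$ be the signs in $Z^*$. The contraction inequality [14, Theorem 4.12] gives
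$$\mathbb E_\varepsilon Z^*\le2D\,\mathbb E_\varepsilon\max_j\Big|\frac1n\sum_i\varepsilon_iB_ix_{ij}\Big|\le2D\bar B\sqrt{2\log(2p)/n}.$$
By the bounded differences inequality, $Z^*$ exceeds this by more than $D\bar B\sqrt{2t/n}$ with conditional probability at most $e^{-t}$. Each average in $Z$ has variance at most $a^2D^2/n$. Now apply (T3). ∎

Fix $C_0=240C_1$. Define $\tilde\ell_i=\ell_i$ on $[-1,1]$, and $\tilde\ell_i(u)=|u|\,\ell_i(\operatorname{sign}u)$ for $|u|>1$. If (H3) holds on all of $\mathbb R$, take $\tilde\ell_i=\ell_i$ instead. In both cases, convexity and (H2) give
$$\ell_i\ge\tilde\ell_i,\qquad\mathbb E\tilde\ell_i\ge\psi .\tag{10}$$
Also $g_i=\mathbb E\tilde\ell_i-\tilde\ell_i$ is $A_i$-Lipschitz on $\mathbb R$. Put $\nu(\delta)=\frac1n\sum_ig_i(x_i^T\delta)$.

**Lemma 5.** With the probability stated in Theorem 1,
$$\sup_{\|\delta\|_1\le R_0}\nu(\delta)\le\lambda R_0/2,\qquad\sup_{\delta\in T}\nu(\delta)\le r^2/5 .$$

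*Proof.* By Chebyshev's inequality, $\mathbb P(\frac1n\sum_iA_i^2>2v^2)\le w^4/(nv^4)$. This probability is zero if $A_i\le v$. Lemma 4 with $a=v$ and $D=R_0$ gives the first bound. In case (a), taking $D=R$ gives the second.

Assume (b), and put $\tau=\min(R,1/r)\ge1$. The set $T$ lies in the $\ell_1$-ball of radius $\min(R^2,R_0)\le Cb\tau$. For a constant $M\ge v$, split $g_i=g_i'+g_i''$, where
$$g_i''=g_i1\{A_i>M\tau\}-\mathbb E\big[g_i1\{A_i>M\tau\}\big].$$
Split $\nu=\nu'+\nu''$ accordingly.

*Large values.* A Lipschitz constant for $g_i''$ is $B_i=A_i1\{A_i>M\tau\}+\mathbb E[A_i1\{A_i>M\tau\}]$. By (H3),
$$\mathbb E\bar B^2\le a^2:=\frac{4w^4}{(M\tau)^2},\qquad\operatorname{Var}(\bar B^2)\le\frac{16w^4}n .$$
Lemma 4 gives $\sup_T\nu''\le C\lambda b/M$, with $C$ independent of $M$. Fix $M=M(K,v,w)$ so that this is at most $r^2/10$. The failure probability is then at most $4e^{-t}+C\tau^4/n$. We have $\tau\le R$ and $\tau^3\le R/r^2=4/(3\lambda)\le C\sqrt n$, so this agrees with (2). If $A_i\le v$, then $\nu''=0$.

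*Bounded values.* The function $g_i'$ has a Lipschitz constant bounded by $2M\tau$, with second moment at most $4v^2$. For $\delta,\delta'$ in one cell of $\mathcal P_k$, put
$$N_k(\delta,\delta')=\frac1n\sum_i\Big\{g_i'\big(x_i^T\delta'+[x_i^T(\delta-\delta')]_{4^k}\big)-g_i'(x_i^T\delta')\Big\}.$$
By (6) and $\tau r\le1$,
$$|\nu'(\delta)-\nu'(\delta')-N_k(\delta,\delta')|\le Cr^32^{-k}.\tag{11}$$
By (5), $N_k$ is a centered sum to which (T2) applies with
$$U=2M\tau4^k/n,\qquad V=16v^2r^24^k/n .$$

Choose a representative in every cell, taking $0$ at level $J$. Let $\pi_k\delta$ be the representative of the level-$k$ cell containing $\delta$. By (11),
$$\nu'(\delta)\le N_0(\delta,\pi_0\delta)+\sum_{k=0}^{J-1}N_{k+1}(\pi_k\delta,\pi_{k+1}\delta)+Cr^3 .\tag{12}$$

There are at most $e^{L_k}$ pairs $(\pi_k\delta,\pi_{k+1}\delta)$. Apply (T2) to each single sum, with $y_k=L_k+t+J-k$. With probability at least $1-e^{-t}$, for all $\delta\in T$, the sum over $k$ in (12) is at most
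$$C\sum_{k<J}\Big(r2^k\sqrt{\frac{y_k}n}+\frac{\tau4^ky_k}n\Big)\le C\big(rb\lambda\Lambda^{3/2}+\tau b^2\lambda^2\Lambda^2\big)\le Cr^3\Lambda^2 .\tag{13}$$
Here we used (8), $2^J\le4b$, $(1+t+\log p)/n\le C\lambda^2$ and $b\lambda=r^2$.

For a cell $P\in\mathcal P_0$ with representative $\delta'$, let $Z_P=\sup_{\delta\in P}N_0(\delta,\delta')$. Apply Lemma 4 to the functions $u\mapsto g_i'(x_i^T\delta'+[u]_1)-g_i'(x_i^T\delta')$, with $a=2v$ and, by (7), $D=3b$. This gives $\mathbb EZ_P\le r^2/40$. Now apply (T2) with $y=L_0+t\le y_0$ and take a union bound over the cells. The deviation terms are bounded as in (13). So, with probability at least $1-e^{-t}$,
$$\max_PZ_P\le r^2/20+Cr^3\Lambda^2 .$$

Altogether $\sup_T\nu'\le r^2/20+Cr^3\Lambda^2$. This is at most $r^2/10$ once $c$ is small enough. ∎

### 3.5 Conclusion

We finish with a convexity argument, as in [1]. The vector $\hat\delta$ minimizes the convex function
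$$F(\delta)=\frac1n\sum_i\ell_i(x_i^T\delta)+\lambda\big(\|\beta^0+\delta\|_1-\|\beta^0\|_1\big),$$
and $F(0)=0$. Put $\mathcal E(\delta)=\frac1n\sum_i\mathbb E\tilde\ell_i(x_i^T\delta)$. By (10), $\mathcal E(\delta)\ge\Psi(X\delta)$.

Work on the event of Lemma 5. By (9) and (10),
$$F(\delta)\ge\mathcal E(\delta)+\lambda\|\delta_{S^c}\|_1-\tfrac15r^2-\tfrac34r^2\qquad(\delta\in T).\tag{14}$$
So $F>0$ at every point of $T$ where $\Psi(X\delta)+\lambda\|\delta_{S^c}\|_1=r^2$. At a point where $\|\delta\|_1=R_0$,
$$F(\delta)\ge-\lambda R_0/2+\lambda(R_0-2\|\beta^0\|_1)>0 .$$
Hence $F>0$ on the boundary of the compact set $T$.

The closed convex set $\{F\le0\}$ contains $0$, which is interior to $T$. It therefore lies in $T$. So minimizers exist and belong to $T$, which proves (3). Lemma 1 gives (4). The excess-risk statement follows from (14) and $F(\hat\delta)\le0$. ∎

## 4. Proof of Theorem 2

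Index rows and columns by binary vectors, so that $X_{ij}=(-1)^{i\cdot j}$. Write $s=4^d$, and let $S\cong\mathbb F_2^d\times\mathbb F_2^d$ be a coordinate subspace.

For an invertible matrix $N$ over $\mathbb F_2$, consider the classical bent function $\chi_N(j',j'')=(-1)^{j'\cdot Nj''}$ on $S$. Summing first over $j'$ shows that $\sum_{j\in S}X_{ij}\chi_N(j)=\pm\sqrt s$ for every $i$, with the plus sign for $i=0$.

Let $Q$ represent multiplication by an element of $\mathbb F_{2^d}\setminus\{0,1\}$, so that $Q$ and $I+Q$ are invertible. Put
$$\beta^0=\frac{\chi_I+\chi_Q+\chi_{I+Q}}{3\sqrt s}\ \text{ on }S,\qquad\beta^0=0\ \text{ elsewhere}.$$
Then $\|X\beta^0\|_\infty\le1$. The three functions have product $1$, so their sum takes only the values $3$ and $-1$. Its total over $S$ is $3\sqrt s$, so the value $3$ occurs $(s+3\sqrt s)/4\le0.3s$ times. Thus at least $0.7s$ coefficients equal $-1/(3\sqrt s)$.

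Let $G(z)=1/(1+e^{-z})$. The optimality condition is
$$\tfrac1nX^T(Y-G(X\hat\beta))=\lambda z,$$
where $\|z\|_\infty\le1$ and $z_j=\operatorname{sign}\hat\beta_j$ whenever $\hat\beta_j\ne0$.

*Suppose $\lambda\ge5/s$.* The sum $\sum_{j\in S}X_{ij}$ equals $s$ on $n/s$ rows and vanishes on the others. Hence $|\sum_{j\in S}z_j|\le1/\lambda\le s/5$. It follows that at most $0.6s$ of the $\hat\beta_j$, $j\in S$, are negative. At least $0.1s$ coordinates therefore have error at least $1/(3\sqrt s)$. So $\|X\hat\delta\|_n^2=\|\hat\delta\|_2^2\ge1/90$.

*Suppose $\lambda<5/s$ and $s\ge25\sqrt n$.* By orthogonality, $\|Y-G(X\hat\beta)\|_n=\lambda\|z\|_2\le1/5$. On the other hand, $|Y_i-G(x_i^T\beta^0)|\ge G(-1)>1/4$ for all $i$. Since $G$ is $\frac14$-Lipschitz, $\|X\hat\delta\|_n\ge4(\frac14-\frac15)=\frac15$. ∎

## 5. Proof of Theorem 3

In this section $c,C$ are absolute constants, and all statements are for large $s$. A bar denotes the average of the coordinates of a vector. The function $F$ is as in §3.5.

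### Preliminaries

Our designs consist of $q\in\{2,3\}$ blocks of $s$ rows, each row repeated $n/(qs)$ times. The set $S$ consists of all columns. Zero columns can be appended to make $p$ as large as desired.

By considering $|u_i|\le1$ and $|u_i|>1$ separately, we have for $y,u\in\mathbb R^s$,
$$\frac{|\langle y,u\rangle|}s\le\theta\,\Psi(u)+\frac{\|y\|_2^2}{4\theta s}\qquad\text{if }\|y\|_\infty\le\theta.\tag{15}$$

If $\|X\beta^0\|_\infty\le1$, then $c\psi\le\mathbb E\ell_i\le\psi$. Also $\ell_i(u)-\mathbb E\ell_i(u)=-(Y_i-\mathbb EY_i)u$. By Hoeffding's inequality, with probability tending to one, the average of $Y_i-\mathbb EY_i$ over the repeats of each row is at most $2\lambda\sqrt s=o(1)$ in absolute value. On this event, (15) gives, for all $\delta$,
$$c\Psi(X\delta)-C\lambda^2s\le\frac1n\sum_i\ell_i(x_i^T\delta)\le C\Psi(X\delta)+C\lambda^2s.\tag{16}$$

Let $H$ be the $s\times s$ Walsh–Hadamard matrix, and let $H_\circ$ be $H$ with its all-ones row replaced by zeros. Call a pattern $\sigma$ *flat* if $\|H_\circ\sigma\|_\infty\le3\sqrt{s\log s}$. By Hoeffding's inequality, i.i.d. signs with any common mean are flat with probability tending to one.

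We have $\langle\sigma,\delta\rangle=s\bar\sigma\bar\delta+s^{-1}\langle H_\circ\sigma,H\delta\rangle$. So for flat $\sigma$ and any fixed $\theta>0$, (15) gives
$$\lambda\langle\sigma,\delta\rangle\ge\lambda s\bar\sigma\bar\delta-\theta\,\Psi(H\delta)-\lambda^2s/(4\theta).\tag{17}$$

Put $m=1/(3\sqrt{s\log s})$. For flat $\sigma$ with $|\bar\sigma|\le1/2$, let $\beta^\sigma=m(\sigma-\bar\sigma\mathbf 1)$. This vector has signs $\sigma$, mean zero, magnitudes at least $m/2$, and $\|H\beta^\sigma\|_\infty\le1$. Moreover,
$$\|\beta^\sigma+\delta\|_1-\|\beta^\sigma\|_1\ge\langle\sigma,\delta\rangle,\quad\text{with equality if }\|\delta\|_\infty\le m/2.\tag{18}$$

### Part (i)

For a large constant $D$ and a small absolute constant $c_1$, put
$$\zeta=D(m+\lambda^2s)\to0,\qquad\gamma=\frac\zeta{\lambda sm}\to0,\qquad\alpha=\frac{c_1\sqrt\zeta}m .$$
Let the two blocks of the design map $\delta$ to $H\delta$ and $\alpha\bar\delta\mathbf 1$. The entries are bounded by $1$, and $\kappa^2\ge1/2$. Take $\beta^0=\beta^\sigma$, where $\sigma$ is flat and $\gamma\le\bar\sigma\le3\gamma$.

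At $\delta=-(m/2)\mathbf 1$ we have $\Psi(H\delta)\le m/2$. So (16) and (18) give
$$\min F\le C(m+c_1^2\zeta+\lambda^2s)-\zeta/2\le-\zeta/4 .$$
For every $\delta$, (16)–(18) give
$$F(\delta)\ge-3\zeta|\bar\delta|/m-C\lambda^2s .$$
For $D$ large, any minimizer therefore has $|\bar\delta|\ge m/24$. The second block then yields $\Psi(X\hat\delta)\ge c\zeta\ge cD\lambda^2s$. Choose $D\ge D_0/c$.

It remains to count the patterns. Since $\gamma^2s\to\infty$, they have probability at least $1/2$ under i.i.d. signs of mean $2\gamma$. On these patterns, the density of that law with respect to the uniform law is $\prod_j(1+2\gamma\sigma_j)\le e^{6\gamma^2s}$. Their proportion is therefore at least $\frac12e^{-6\gamma^2s}$. Finally,
$$\gamma^2s\le2D^2\big[(\lambda^2s)^{-1}+9\lambda^2s^2\log s\big].$$

### Part (ii)

Write $\delta=(\delta',\delta'')\in\mathbb R^s\times\mathbb R^s$. Let $D$ be a large absolute constant, and put $\epsilon=D/(\lambda s)\to0$. Below, $C$ does not depend on $D$. Let the three blocks map $\delta$ to
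$$H\delta',\qquad D^{-1}H_\circ\delta'',\qquad u=\sqrt s\,(\bar\delta''-\epsilon\bar\delta')\mathbf 1 .$$
The entries are bounded by $1$, and
$$3\|X\delta\|_n^2=\|\delta'\|_2^2+D^{-2}\|\delta''-\bar\delta''\mathbf 1\|_2^2+s(\bar\delta''-\epsilon\bar\delta')^2 .$$
Hence $\kappa\ge c/D$.

A proportion $1-o(1)$ of the patterns $(\sigma',\sigma'')$ have both halves flat and $|\bar\sigma'|,|\bar\sigma''|\le\sqrt{\log s/s}$. For these, $\lambda s\bar\sigma'\to0$. Take $\beta^0=(\beta^{\sigma'},\beta'')$, where $\beta''_j=D\lambda$ if $\sigma''_j=1$, and $\beta''_j=-\lambda/s$ otherwise. The last two blocks of $X\beta^0$ are $o(1)$ in sup norm, so $\|X\beta^0\|_\infty\le1$.

Consider the test point $\delta''=-\beta''$, $\delta'=(\bar\delta''/\epsilon)\mathbf 1$. Here $\|\delta'\|_\infty\le\lambda^2s\le m/2$, by the extra assumption in (ii). Each of the first two blocks has $\Psi\le\lambda^2s$, and the third vanishes. Also $\|\beta''\|_1\ge D\lambda s/3$. By (16) and (18),
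$$\min F\le(C-D/3)\lambda^2s .$$

For arbitrary $\delta$,
$$\lambda\big(\|\beta''+\delta''\|_1-\|\beta''\|_1\big)\ge\lambda s\bar\delta''-2\lambda^2=D\bar\delta'+\frac{\langle\lambda\sqrt s\,\mathbf 1,u\rangle}s-2\lambda^2 .$$
Combining this with (15)–(18) gives
$$F(\delta)\ge-2D|\bar\delta'|-C\lambda^2s .$$
For $D$ large, any minimizer therefore has $|\bar\delta'|\ge\lambda^2s/8$. The two claims follow from $\|\delta\|_1\ge s|\bar\delta'|$ and $\|X\delta\|_n^2\ge s(\bar\delta')^2/3$. ∎
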